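\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dett}{\operatorname{det}_2}

\begin{document}

\title{Master stability for traveling waves on infinite lattices:\\ spectrum, number and scaling of the curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The master stability curves of Ruschel and Giraldo contain the Floquet spectra of a traveling wave on finite rings. We prove that they are exactly the spectrum on the infinite lattice, for every real wave number, and that one entire function yields the characteristic polynomial of every ring. The spectrum is a finite union of closed curves even when the wave number is irrational. We bound the number of its components linearly in the period and the coupling radius and quadratically in the node dimension, and show that this order is attained. For long pulse trains, the critical curve is exponentially close to the imaginary axis.
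\end{abstract}

\maketitle

Ever since Pecora and Carroll separated the stability of synchrony from the size of the network \cite{PC}, similar reductions have been sought for other collective states. Ruschel and Giraldo found one for discrete traveling waves (DTWs) \cite{RG}. Their theorem identifies the Floquet exponents on a finite ring with eigenvalues of a master stability equation, which trace out master stability curves (MSCs). The method has since been used to locate Eckhaus boundaries in lattices with odd elasticity \cite{GRY}, where the MSCs are interpreted as the spectrum of the infinite lattice.

For a rational wave number, that interpretation follows from a Bloch transform. Kabil and Rodrigues use this transform for commensurate waves and call commensurability their main restriction \cite{KR}. An irrational wave number fits on no ring, and it makes the linearization quasiperiodic in space. Stationary operators of this kind can have Cantor spectrum \cite{AJ}, so it is not evident that finitely many curves suffice. The number of MSCs is reported in \cite{RG} to be of the order of the node dimension, without a bound. That paper also leaves open the lattice spectrum, the scaling of the exponents, delayed coupling and other symmetry groups.

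In this letter, we determine the lattice spectrum for all wave numbers (Theorem~1) and the largest possible number of disconnected MSCs, up to an absolute constant (Theorem~2). We then find the long-wave scaling of the critical curve (Theorem~3) and extend the reduction to delays and arbitrary countable groups (Proposition~1). Full proofs are in the Supplementary material.

Several related ideas are known. Bloch waves adapted to a moving modulation appear in the physics of space-time crystals \cite{XW,GN}. Spectral loops that wind around the origin occur in non-Hermitian Floquet chains \cite{HAF}. Theorem~3 is a lattice counterpart of results of Gardner \cite{Gar} and of Sandstede and Scheel \cite{SS} for partial differential equations. To our knowledge, the sharp count in Theorem~2 has no counterpart in these settings.

\paragraph*{Setup.} Consider the lattice
\begin{equation}\label{lat}
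x_n'=G(x_{n-r},\dots,x_{n+r}),\qquad x_n(t)\in\R^d,
\end{equation}
with $n\in\Z$, $r\ge1$ and $G\in C^1$. A DTW is a solution $x_n(t)=y(t-n\tau)$ with a $T$-periodic profile $y$. Its speed is $c=1/\tau$, and its wave number $k=\tau/T$ may be any real number. It fits on a ring of $N$ nodes if $Nk\in\Z$. Perturbations obey
\begin{equation}\label{var}
z_n'=\sum_{|m|\le r}A_m(t-n\tau)z_{n+m},
\end{equation}
where $A_m(t)$ is the derivative of $G$ with respect to $x_{n+m}$ at $(y(t+r\tau),\dots,y(t-r\tau))$. The quantity
\[
\Lambda=T\sum_{|m|\le r}\max_t\|A_m(t)\|,
\]
with the Euclidean operator norm, is the period measured on the time scale of \eqref{var}. The master stability equation (MSE) of \cite{RG} is
\begin{equation}\label{mse}
\zeta'(t)=-\lambda\zeta(t)+\sum_{|m|\le r}e^{im\phi}A_m(t)\zeta(t-m\tau).
\end{equation}
Let $\Sigma$ be the set of multipliers $\mu=e^{\lambda T}$ for which \eqref{mse} has a nonzero $T$-periodic solution for some real $\phi$. Thus $\Sigma$ is the union of the MSCs, with $\lambda$ taken modulo $2\pi i/T$. By the number $\mathcal N$ of disconnected MSCs we mean the number of connected components of $\Sigma$.

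\paragraph*{Master determinant and lattice spectrum.} Theorem~1 shows that $\Sigma$ is the spectrum of the period map $M$ of \eqref{var} on $\ell^p(\Z;\C^d)$, for all $1\le p\le\infty$ and all real $k$. It also provides an entire function $\Delta$, independent of $N$, such that the monodromy matrix $M_N$ of every admissible ring satisfies
\begin{equation}\label{fac}
\det(I-e^{-\lambda T}M_N)=\prod_{l=1}^N\Delta(\lambda T,2\pi l/N).
\end{equation}
Comparing zero sets recovers the description of the spectrum in \cite{RG}. Comparing orders of zeros gives all algebraic multiplicities.

The set $\Sigma$ always consists of finitely many closed curves, and every sequence of growing rings whose waves approach the given one has spectra converging to $\Sigma$. Cantor spectrum is absent because a moving wave has two symmetries, $t\mapsto t+T$ and $(n,t)\mapsto(n+1,t+\tau)$. Together they have a compact fundamental domain for any $k$.

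\paragraph*{Counting MSCs.} For $k=p_0/q$ in lowest terms, the Bloch transform gives $\mathcal N\le qd$. This says nothing as $k$ approaches an irrational number. Theorem~2 gives, for every $k$,
\begin{equation}\label{count}
\mathcal N\le4rd^2(1+2\Lambda).
\end{equation}
The count $\mathcal N\le d$ holds whenever $\Sigma$ does not separate $0$ from $\infty$, for instance when $\Lambda<\pi$. No bound in terms of $d$ alone holds in general. For each $d\ge4$ and $r\ge1$ there are stable DTWs with arbitrarily large $\Lambda$ and
\begin{equation}\label{sharp}
\mathcal N\ge rd^2\Lambda/2500.
\end{equation}
Hence \eqref{count} has the optimal order in $r$, $d$ and $\Lambda$ at once.

\paragraph*{Applications.} We give one consequence for finite rings and one for long waves.

\emph{(A) Exponents on each curve.} For rational $k$, each component of $\Sigma$ has two winding numbers $a,b\in\Z$. It contains exactly $N(a+bk)$ multipliers of a ring with $N$ nodes. The weights $a+bk$ are positive and add up to $d$. A list of components is therefore complete exactly when its weights add up to $d$, which is a stopping test for a search by continuation.

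\emph{(B) Long pulse trains.} For waves approaching a pulse, \cite{RG} suggests the scaling $\re\lambda=\mathcal O(k)$ on the MSC through the origin. Theorem~3 shows that, for a nondegenerate pulse, $\re\lambda$ is exponentially small in $T$, and hence in $1/k$. More precisely, with $\gamma=-\phi/k$,
\begin{equation}\label{kin}
\re\lambda=(\cos\gamma-1)\Big[\frac{c'(T)}{c(T)}+\mathcal O\big(Te^{-2\alpha T}+e^{-\beta T}\big)\Big].
\end{equation}
Here $\alpha$ and $\beta$ are any positive numbers below the slowest linear decay rates behind and ahead of the pulse. Wherever $|c'/c|$ exceeds the error, the sign of $c'(T)$ decides the stability of the whole critical curve, and not only its curvature at $\lambda=0$.

\paragraph*{Concluding Remarks.} The MSCs give the full spectrum of a DTW whether or not the wave fits on a ring, and their number is controlled uniformly in $k$. Our results are spectral and do not address nonlinear stability on the lattice. Theorem~3 assumes that the family of pulse trains exists. The bound \eqref{count} describes the worst case, and particular models may have far fewer curves. We have not determined its best constant, or its sharpness for $d\le3$.

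\paragraph*{Example.} The networks attaining \eqref{sharp} have a clock $u_n\in\C$ and a variable $z_n\in\R^{2h}$ at each node:
\begin{equation}\label{ex}
\begin{aligned}
u_n'&=(1-|u_n|^2+i\Omega)u_n+\tfrac1T(e^{i\Omega\tau}u_{n+1}-u_n),\\
z_n'&=\sum_{|m|\le r}\tilde A_m(u_n)z_{n+m},\qquad \Omega=2\pi/T.
\end{aligned}
\end{equation}
The DTW is $u_n=e^{i\Omega(t-n\tau)}$, $z_n=0$. The smooth matrices $\tilde A_m$ are constructed in the proof of Theorem~2.

\appendix
\onecolumngrid
\vspace{1cm}
{\Large\textbf{Supplementary material}}

\section{The spectrum on the infinite lattice: Derivation, theorem and proof}

In this section, and in Theorem~2(i)--(ii), the $A_m$ may be any continuous periodic matrices. We rescale time so that $T=1$ and $\tau=k$, which leaves $\Lambda$ and $\Sigma$ unchanged. On $L^2(\R/\Z;\C^d)$ put
\[
(B_m\zeta)(t)=A_m(t)\zeta(t-mk),\qquad B(\phi)=\sum_m e^{im\phi}B_m,\qquad \mathcal M(\lambda,\phi)=\partial_t+\lambda-B(\phi).
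\]
The MSE reads $\mathcal M\zeta=0$. Since $\partial_t$ is skew-adjoint and $\|B(\phi)\|\le\Lambda$ for real $\phi$, a nonzero solution has $|\re\lambda|\le\Lambda$.

For $\lambda\notin2\pi i\Z$, the resolvent $R_\lambda=(\partial_t+\lambda)^{-1}$ is Hilbert--Schmidt. It is convolution with the $1$-periodic function given by $g_\lambda(s)=e^{-\lambda s}/(1-e^{-\lambda})$ for $0<s\le1$.

We use the following properties of the regularized determinant \cite{Sim}. The map $X\mapsto\dett(I+X)$ is continuous and holomorphic on Hilbert--Schmidt operators, and it vanishes exactly when $I+X$ is not invertible. Moreover,
\[
\dett\big((I+X)(I+Y)\big)=\dett(I+X)\dett(I+Y)\,e^{-\tr XY}.
\]
Define the \emph{master determinant} by
\[
\Delta(\lambda,\phi)=(1-e^{-\lambda})^d\,e^{-\kappa(\lambda,\phi)}\dett\big(I-B(\phi)R_\lambda\big),\qquad
\kappa(\lambda,\phi)=\sum_m e^{im\phi}g_\lambda(-mk)\int_0^1\tr A_m\,dt.
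\]
Conjugation by $e^{2\pi it}$ and the identity $g_{\lambda+2\pi i}(s)=e^{-2\pi is}g_\lambda(s)$ give
\begin{equation}\label{sym}\tag{S1}
\Delta(\lambda,\phi+2\pi)=\Delta(\lambda+2\pi i,\phi-2\pi k)=\Delta(\lambda,\phi).
\end{equation}

\begin{lemma}\label{l1}
The function $D(\lambda,\phi)=\dett(\mathcal M(\lambda,\phi)R_1)$ is entire and vanishes exactly where the MSE has a nonzero periodic solution. It depends continuously on $k$ and on the $A_m$ in the uniform norm, locally uniformly in $(\lambda,\phi)$. The function $\Delta$ is $D$ times an entire function without zeros.
\end{lemma}

\begin{proof}
The operator $\mathcal MR_1-I=(\lambda-1-B(\phi))R_1$ is entire in the Hilbert--Schmidt norm. It is continuous in $k$ in that norm, because translations are strongly continuous and $R_1$ is Hilbert--Schmidt. This proves the claims about $D$.

Now apply the product formula with $X=-BR_\lambda$ and $Y=(\lambda-1)R_1$, so that $-XY=B(R_1-R_\lambda)$. The function $g_1-g_\lambda$ is continuous and has an absolutely convergent Fourier series. Taking the trace in the Fourier basis gives $-\tr XY=\kappa(1,\phi)-\kappa(\lambda,\phi)$. Therefore
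\[
\Delta=D\,e^{-\kappa(1,\phi)}\,\frac{(1-e^{-\lambda})^d}{\dett(I+Y)}.
\]
The numerator and denominator both vanish exactly on $2\pi i\Z$, to order $d$.
\end{proof}

Next we replace the period map by an operator on periodic functions, as in the theory of evolution semigroups \cite{CL}. We allow delays for later use. Consider $z'(t)=\sum_jL_j(t)z(t-t_j)$ on $\ell^p$, with finitely many delays $0\le t_j\le t_*$ and norm-continuous $1$-periodic operators $L_j$. Its period map $M$ acts on $C([-t_*,0];\ell^p)$, which is $\ell^p$ if $t_*=0$. Below, $W^{1,p}$ and $L^p$ are spaces on $\R/\Z$. Note that $\ell^p(W^{1,p})\subset C(\R/\Z;\ell^p)\subset\ell^p(L^p)$.

\begin{lemma}\label{l2}
The number $e^\lambda$ is outside the spectrum of $M$ if and only if
\[
\mathcal A_\lambda u=u'+\lambda u-\sum_je^{-\lambda t_j}L_j\,u(\cdot-t_j)
\]
is a bijection from $\ell^p(W^{1,p})$ to $\ell^p(L^p)$.
\end{lemma}

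\begin{proof}
The substitution $z=e^{\lambda t}u$ reduces the claim to $\lambda=0$. Read $\mathcal A_0u=f$ as an integral equation. The solution with initial segment $\psi$ has segment $M\psi+\psi_f$ at time $1$, where $\psi_f$ depends only on $f$. It is periodic exactly when $(I-M)\psi=\psi_f$. Hence $\mathcal A_0$ is bijective if $I-M$ is, and $I-M$ is injective if $\mathcal A_0$ is.

Suppose that $\mathcal A_0$ is onto. Let $z$ solve the homogeneous equation with any initial segment $\psi$. Put $w=\chi z$, where $\chi$ is smooth, zero for $t\le0$ and one for $t\ge1$. Then $f_0=w'-\sum_jL_jw(\cdot-t_j)$ is supported in $[0,1+t_*]$. Choose a periodic $u$ with $\mathcal A_0u=\sum_{i\in\Z}f_0(\cdot-i)$. The function $v=\sum_{i\ge0}w(\cdot-i)-u$ solves the homogeneous equation for $t\ge1+t_*$, and $v(t+1)-v(t)=w(t+1)$. For an integer $n\ge1+t_*$, it follows that $M^{n+1}\psi$ is in the range of $I-M$. So is $\psi-M^{n+1}\psi$, and hence so is $\psi$.
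\end{proof}

\begin{theorem}\label{t1}
For every $k\in\R$ the following holds.
\begin{enumerate}[(i)]
\item The spectrum of $M$ on $\ell^p(\Z;\C^d)$ is $\Sigma$, for each $1\le p\le\infty$.
\item If $Nk\in\Z$, then $\det(I-e^{-\lambda}M_N)=\prod_{l=1}^N\Delta(\lambda,2\pi l/N)$.
\item $\Sigma$ is a union of finitely many closed curves, each real analytic except at finitely many points. A curve may reduce to a point.
\item Let $k_j\to k$ and $A_m^{(j)}\to A_m$ uniformly. Then the corresponding sets $\Sigma_j$ converge to $\Sigma$ in the Hausdorff metric. If $N_j\to\infty$ and $N_jk_j\in\Z$, so do the spectra of the rings with $N_j$ nodes.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The time shift $v_n(t)=u_n(t+nk)$, used for rings in \cite{RG}, is an isometry of both spaces in Lemma~\ref{l2}. It turns $\mathcal A_\lambda$ into the convolution
\[
v\mapsto\Big((\partial_t+\lambda)v_n-\sum_mB_mv_{n+m}\Big)_{n\in\Z},
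\]
whose symbol is $\mathcal M(\lambda,\phi):W^{1,p}\to L^p$. This symbol is a compact perturbation of the isomorphism $\partial_t+1$, and its kernel does not depend on $p$.

If $e^\lambda\notin\Sigma$, the symbol is invertible for all real $\phi$, and hence in a complex strip. Its inverse is $\sum_mQ_me^{im\phi}$ with exponentially decaying $\|Q_m\|$. Then $f\mapsto(\sum_mQ_mf_{n+m})_n$ inverts the convolution.

If $\mathcal M(\lambda,\phi)\zeta=0$ with $\phi$ real and $\zeta\ne0$, take $v_n=\max(0,1-|n|/J)e^{in\phi}\zeta$. Its norm is of order $J^{1/p}$, while its image has norm $\mathcal O(J^{1/p-1})$. So there is no bounded inverse. Lemma~\ref{l2} now gives (i), since $M$ is invertible.

(ii) Write the ring equation as $z'=L(t)z$. The time shift and the discrete Fourier transform commute with $R_\lambda$ and turn multiplication by $L$ into $\bigoplus_lB(2\pi l/N)$. Only indices $m\in N\Z$ contribute to $\sum_l\kappa(\lambda,2\pi l/N)$, so this sum is $g_\lambda(0)\int_0^1\tr L$. The claim is thus
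\[
\det(I-e^{-\lambda}M_N)=(1-e^{-\lambda})^{Nd}\exp\Big(-g_\lambda(0)\int_0^1\tr L\Big)\dett(I-LR_\lambda).
\]
Identities of this type are known for ordinary differential equations \cite{GM,Zum}. To verify this one, take $\re\lambda>\Lambda$ and replace $L$ by $sL$, $0\le s\le1$. The two sides agree at $s=0$. Let $M_t$ be the evolution from $t$ to $t+1$, and put $F_t=e^{-\lambda}M_t(I-e^{-\lambda}M_t)^{-1}$. By Duhamel's formula, the logarithmic $s$-derivative of the left side is $-\int_0^1\tr(LF_t)\,dt$. That of the right side is
\[
-g_\lambda(0)\int_0^1\tr L\,dt-\tr\big[L\big((\partial_t+\lambda-sL)^{-1}-R_\lambda\big)\big].
\]
The difference of resolvents is of trace class. Its kernel is continuous, because the jumps of the two Green's functions cancel, and it equals $F_t-g_\lambda(0)I$ on the diagonal. The derivatives therefore agree, and analytic continuation in $\lambda$ finishes the proof.

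(iii) The translations in \eqref{sym} generate a group acting freely and properly on $\C\times\R$. Let $S$ be the zero set of $\Delta$ in the quotient. It is compact because $|\re\lambda|\le\Lambda$ on it.

Let $(\lambda_0,\phi_0)\in S$. The zero of $\Delta(\cdot,\phi_0)$ at $\lambda_0$ has a finite order $j$. By the Weierstrass preparation theorem and Puiseux's theorem, $S$ is locally a finite union of graphs over $\phi\ge\phi_0$ and over $\phi\le\phi_0$ that start at this point. Away from the point, the graphs are analytic and disjoint. They have constant multiplicities, which add up to $j$ on each side.

By compactness, $S$ is a finite graph. Orient its edges by increasing $\phi$ and repeat them according to multiplicity. Each vertex then has as many incoming as outgoing edges, so the graph is a finite union of closed paths. The map $(\lambda,\phi)\mapsto e^\lambda$ is well defined on $S$ and has image $\Sigma$.

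(iv) By \eqref{sym}, each point of $\Sigma_j$ comes from a zero of the corresponding $D_j$ in a fixed compact subset of $\C\times\R$. By Lemma~\ref{l1}, all limit points lie in $\Sigma$. Conversely, let $D(\lambda,\phi)=0$ with $\phi$ real, and take any real $\phi_j\to\phi$. Hurwitz's theorem gives zeros $\lambda_j\to\lambda$ of $D_j(\cdot,\phi_j)$. For rings, choose $\phi_j\in2\pi\Z/N_j$ and use (ii).
\end{proof}

In words, (i) says that the MSCs miss no instability of the lattice and create none. Part (ii) recovers each ring with multiplicities. Parts (iii) and (iv) say that an incommensurate wave has finitely many curves, and that large rings with nearby wave numbers reveal all of them.

\section{Number of master stability curves: Upper bound and sharpness}

Let $k=p_0/q$ in lowest terms. Solutions of \eqref{var} with $z_{n+q}=e^{i\theta}z_n$ form a space of dimension $qd$, with coordinates $z_1(0),\dots,z_q(0)$. The two symmetries
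\[
M(\theta):z_n(t)\mapsto z_n(t+1),\qquad W(\theta):z_n(t)\mapsto z_{n+1}(t+k)
\]
act on it as commuting invertible matrices. They are entire and $2\pi$-periodic in $\theta$, and
\begin{equation}\label{tw}\tag{S2}
W(\theta)^q=e^{i\theta}M(\theta)^{p_0}.
\end{equation}
The monodromy matrix of the ring with $Kq$ nodes is similar to $\bigoplus_{l=1}^KM(2\pi l/K)$. By Theorem~\ref{t1}(iv), the eigenvalues of $M(\theta)$ for real $\theta$ therefore fill exactly $\Sigma$. Gronwall's inequality for the $q$-periodic sequence $e^{-in\theta/q}z_n$ shows that each eigenvalue $\mu$ of $M(\theta)$ satisfies
\begin{equation}\label{gr}\tag{S3}
\big|\log|\mu|\big|\le\Lambda e^{r|\im\theta|/q}.
\end{equation}

For a component $C$ of $\Sigma$ and real $\theta$, let $M_C(\theta)$ and $W_C(\theta)$ be the restrictions to the spectral subspace of $M(\theta)$ belonging to $C$. This subspace depends continuously on $\theta$ and has constant dimension $n_C\ge1$. Let $a_C$ and $-b_C$ be the winding numbers of $\det W_C$ and $\det M_C$ over $0\le\theta\le2\pi$.

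\begin{theorem}\label{t2}
The components of $\Sigma$ have the following properties.
\begin{enumerate}[(i)]
\item For rational $k$, each ring with $Nk\in\Z$ has exactly $N(a_C+b_Ck)>0$ multipliers in $C$, counted with multiplicity. Moreover, $\sum_Ca_C=d$ and $\sum_Cb_C=0$.
\item For every real $k$, $\mathcal N\le4rd^2(1+2\Lambda)$. If $\Sigma$ does not separate $0$ from $\infty$, in particular if $\Lambda<\pi$, then $\mathcal N\le d$.
\item For every $d\ge4$ and $r\ge1$, there are smooth networks \eqref{lat} with DTWs for which $\Lambda$ is arbitrarily large and $\mathcal N\ge rd^2\Lambda/2500$. These DTWs have rational wave numbers and are orbitally stable on every ring that carries them.
\end{enumerate}
\end{theorem}

\subsection{Winding numbers and the upper bound}

Part (i) follows the argument for the Diophantine relation of the quantum Hall effect \cite{DAZ}. In (ii) we use subharmonicity and convexity in an imaginary phase, ideas due to Herman \cite{Her} and Avila \cite{Avi} in the study of Lyapunov exponents.

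\begin{proof}[Proof of (i) and (ii)]
(i) Restrict \eqref{tw} to the subspace of $C$ and take winding numbers of determinants. This gives $qa_C=n_C-p_0b_C$, that is, $n_C=q(a_C+b_Ck)$. The ring with $N=Kq$ has $Kn_C$ multipliers in $C$. By Liouville's formula, $\det M(\theta)$ is the exponential of a periodic function, so $\sum b_C=0$. Since $\sum n_C=qd$, also $\sum a_C=d$.

(ii) We first take $k$ rational.

\underline{Step 1}: Enclosing the components. Tile the plane by closed regular hexagons, and let $\hat C$ be the union of those that meet $C$. For a fine tiling, the sets $\hat C$ are connected and disjoint, avoid $0$, and lie in $|\mu|\le\frac32e^\Lambda$. The outer boundary $\Gamma_C$ of $\hat C$ is a Jordan curve that avoids $\Sigma$ and encloses $C$.

The winding number of $\theta\mapsto\det(\mu-M_C(\theta))$ is locally constant in $\mu\notin C$. It is $0$ for large $|\mu|$ and $-b_C$ at $\mu=0$. If $\Gamma_C$ does not enclose $0$, then $b_C=0$ and so $a_C\ge1$. The positive weights $a_C+b_Ck$ add up to $d$, so there are at most $d$ such components.

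The remaining curves are disjoint and enclose $0$, so they are nested. Call them $\Gamma_1,\dots,\Gamma_J$, from the inside out. Let $a_j,b_j$ be the sums of $a_C,b_C$ over all components inside $\Gamma_j$. The connected set $\hat C$ with outer boundary $\Gamma_{j+1}$ avoids $\Gamma_j$, so it lies outside $\Gamma_j$. Hence
\begin{equation}\label{mono}\tag{S4}
0<a_1+b_1k<\dots<a_J+b_Jk\le d.
\end{equation}
A point $\mu\in\Gamma_j$ can be joined to $0$ without meeting the components outside $\Gamma_j$. It can be joined to $\infty$ without meeting those inside. Thus $\det(\mu-M(\theta))$ has winding number $-\sum_{\rm outside}b_C=b_j$.

\underline{Step 2}: Bounding $b_j$. Put
\[
\Phi(\mu,v)=\frac1{2\pi}\int_0^{2\pi}\log|\det(\mu-M(\theta+iv))|\,d\theta .
\]
The function $\Phi(\cdot,0)$ is subharmonic, and $\Phi(0,0)\ge-qd\Lambda$ by \eqref{gr}. The maximum principle gives $\mu\in\Gamma_j$ with $\Phi(\mu,0)\ge-qd\Lambda$. By Jensen's formula, $\Phi(\mu,\cdot)$ is convex and has slope $-b_j$ at $v=0$. By \eqref{gr}, $\Phi(\mu,\pm q/r)\le qd\log(\frac52e^{e\Lambda})\le qd(1+e\Lambda)$. Convexity gives $|b_j|\,q/r\le qd(1+e\Lambda)+qd\Lambda$. The denominator $q$ cancels, and
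\[
|b_j|\le rd(1+4\Lambda).
\]

\underline{Step 3}: Counting. For each integer $b$, exactly $d$ integers $a$ satisfy $0<a+bk\le d$. By \eqref{mono}, $J\le d\,(2rd(1+4\Lambda)+1)$. Therefore $\mathcal N\le d+J\le4rd^2(1+2\Lambda)$. If a path from $0$ to $\infty$ avoids $\Sigma$, then all $b_C$ vanish and $\mathcal N\le d$.

\underline{Step 4}: Irrational $k$. Take rational $k_j\to k$ and keep the $A_m$ fixed. By Theorem~\ref{t1}(iii)--(iv), $\Sigma_j$ eventually has at least as many components as $\Sigma$. A path from $0$ to $\infty$ that avoids $\Sigma$ eventually avoids $\Sigma_j$. Both bounds follow.

Finally, $\|R_\lambda\|\le1/\pi$ when $e^\lambda<0$. So $\Sigma$ avoids the negative real axis if $\Lambda<\pi$.
\end{proof}

\subsection{Networks that attain the bound}

We choose coefficients for which the MSE can be solved exactly. Strong graded damping then makes a different principal minor dominate in each range of $|\mu|$, and the zeros of these minors produce separate curves.

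\begin{proof}[Proof of (iii)]
Time is not rescaled in this proof. Let $h=\lfloor(d-2)/2\rfloor$, let $L$ be a large integer, and put
\[
n=rL,\qquad T=8L,\qquad k=\frac h{nL},\qquad \varepsilon=e^{-L/(2h)},\qquad \delta=\frac1{20h}.
\]
Then $r\tau=8h/L\le\frac14$ for large $L$. Implied constants may depend on $h$ and $r$, but not on $L$. We first construct real coefficients $A_m$ of size $2h$.

\underline{Step 1}: Solvable coefficients. With $\eta=e^{\lambda t}\zeta$ and $\nu=e^{\lambda\tau+i\phi}$, the MSE becomes
\[
\eta'(t)=\sum_m\nu^mA_m(t)\eta(t-m\tau),\qquad\eta(t+T)=\mu\eta(t).
\]
Real $\phi$ corresponds to $|\nu|=|\mu|^k$. Fix a smooth function $0\le\chi\le3$ with support in $[\frac14,\frac34]$ and integral one. In each time slot $[j,j+1]$, let at most one coefficient be nonzero, of the form $A_m(t)=\chi(t-j)X$. We require $\|X\|\le1$, and either $m=0$ or $X^2=0$.

As $r\tau\le\frac14$, the equation in a slot involves only that slot. If $X^2=0$, then $X\eta$ is constant there. In both cases every value $\eta(j)$ determines a unique solution in the slot, with $\eta(j+1)=\exp(\nu^mX)\eta(j)$. Let $P(\nu)$ be the ordered product of these matrices over one period. Then
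\begin{equation}\label{char}\tag{S5}
\mu\in\Sigma\iff\det(\mu-P(\nu))=0\ \text{ for some }\nu\text{ with }|\nu|=|\mu|^k .
\end{equation}

\underline{Step 2}: Choice of $P$. For $1\le j\le a\le h$ let
\[
\xi_{a,j}=a+\frac14+\frac j{2h+2},\qquad \pi_a(w)=\prod_{j=1}^a(w-e^{-\xi_{a,j}}),\qquad \pi_0=1.
\]
The $\xi_{a,j}$ are at least $5\delta$ away from each other and from the ends of $[a+\frac14,a+\frac34]$.

There is a real $h\times h$ matrix $H$ whose leading $a\times a$ block has characteristic polynomial $\pi_a$ for each $a$. This is the Hessenberg matrix with prescribed Ritz values of Kostant and Wallach \cite{KW}. Indeed, put ones on the subdiagonal and zeros below it, and define the other entries by $w\pi_{a-1}=\pi_a+\sum_{i\le a}H_{ia}\pi_{i-1}$. The leading block then represents multiplication by $w$ on $\R[w]/(\pi_a)$.

Write $E_+(X)=\left(\begin{smallmatrix}I&X\\0&I\end{smallmatrix}\right)$ and $E_-(X)=\left(\begin{smallmatrix}I&0\\X&I\end{smallmatrix}\right)$, where scalars stand for multiples of the $h\times h$ identity. We take
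\[
P(\nu)=\operatorname{diag}(\varepsilon,\varepsilon^2,\dots,\varepsilon^{2h})\,U(\nu),\qquad
U(\nu)=E_+(-H)\begin{pmatrix}\nu^nI&0\\0&\nu^{-n}I\end{pmatrix}E_-(1+\delta\nu).
\]
The middle factor of $U$ takes $6L$ slots, by Whitehead's identity
\[
\operatorname{diag}(\nu^rI,\nu^{-r}I)=E_+(\nu^r)E_-(-\nu^{-r})E_+(\nu^r)E_+(-1)E_-(1)E_+(-1).
\]
The damping takes $L$ slots, with $X=-\operatorname{diag}(1,\dots,2h)/(2h)$. The other two factors take $2+\lceil\|H\|\rceil$ slots. For large $L$ everything fits into one period, and the remaining slots are left idle.

\underline{Step 3}: The dominant minor. Write $|\mu|=\varepsilon^s$ and $\nu=e^{-\omega/(2n)}$. The constraint in \eqref{char} becomes $\re\omega=s$. On $\re\omega>0$ define
\[
\Psi(\omega)=\omega+\log(1+\delta\nu),\qquad\text{so that}\qquad|\Psi-\omega|\le1.1\,\delta,\quad|\Psi'-1|\le\tfrac12 .
\]
The upper left block of $U$ is $\nu^{-n}(1+\delta\nu)(e^{-\Psi}-H)$.

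Fix $\xi=\xi_{a,j}$, and let both $s$ and $\re\omega$ lie in the window $I_\xi=[\xi-2\delta,\xi+2\delta]$. There $U$ is bounded, since $\nu^{\pm n}=e^{\mp\omega/2}$. Expand in principal minors:
\[
\det(\mu-P)=\sum_{Z\subset\{1,\dots,2h\}}(-1)^{|Z|}\mu^{2h-|Z|}\varepsilon^{\sum_{i\in Z}i}\det U_{ZZ}.
\]
The coefficient of $\det U_{ZZ}$ has modulus $\varepsilon^{2hs+\sum_{i\in Z}(i-s)}$. The exponent is smallest for $Z=\{1,\dots,a\}$, and larger by at least $\frac14$ for every other $Z$. The characteristic equation is therefore
\[
\big(\nu^{-n}(1+\delta\nu)\big)^a\,\pi_a(e^{-\Psi})=\mathcal O(\varepsilon^{1/4}).
\]
Since $|\re\Psi-\xi|\le3.1\,\delta$, all factors on the left except $e^{-\Psi}-e^{-\xi}$ are bounded away from zero. After dividing by them and taking logarithms, the equation is equivalent to
\begin{equation}\label{red}\tag{S6}
\Psi(\omega)=\xi+2\pi il+E(\mu,\omega)\quad\text{for some }l\in\Z,
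\end{equation}
with a holomorphic error $E=\mathcal O(\varepsilon^{1/4})$.

\underline{Step 4}: Locating the spectrum. For real $l$, the contraction principle gives a solution $\omega_l$ of $\Psi(\omega_l)=\xi+2\pi il$ within $1.1\,\delta$ of $\xi+2\pi il$. It is unique and smooth in $l$, and $\re\omega_l$ has period $2n$ in $l$. Since $|\Psi'-1|\le\frac12$, each solution of \eqref{red} is within $\mathcal O(\varepsilon^{1/4})$ of $\omega_l$. Let $Y_\xi$ be the set of $s\in I_\xi$ such that $\Sigma$ meets the circle $|\mu|=\varepsilon^s$. It follows that
\begin{equation}\label{meas}\tag{S7}
Y_\xi\text{ has Lebesgue measure }\mathcal O(n\varepsilon^{1/4}).
\end{equation}
Conversely, fix $l\in\Z$ and take $\mu=\varepsilon^s$ with $s\in I_\xi$. By Rouch\'e's theorem, \eqref{red} has exactly one root in $|\omega-\xi-2\pi il|<2\delta$, and it is continuous in $s$. Its real part lies in $I_\xi$, so it equals $s$ for some $s=s_l$ by the intermediate value theorem. Thus $s_l\in Y_\xi$ and $s_l=\re\omega_l+\mathcal O(\varepsilon^{1/4})$.

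\underline{Step 5}: Separating the curves. Differentiation gives
\[
\frac{d}{dl}\re\omega_l=\frac{2\pi\im\Psi'}{|\Psi'|^2},\qquad\im\Psi'=-\frac{\delta\im\nu}{2n|1+\delta\nu|^2}.
\]
At $\omega_l$, the argument of $\nu$ is within $\delta/n$ of $-\pi l/n$, and $|\nu|\to1$ as $L\to\infty$. For $1\le l\le n-1$, the derivative is thus at least $2c_0/n^2$, with $c_0>0$ independent of $L$. Since $\varepsilon$ is exponentially small in $L$, the points $s_1,\dots,s_{n-1}$ are at least $c_0/n^2$ apart. They are also at least $\delta/2$ from the ends of $I_\xi$.

The map $\mu\mapsto s$ sends a component of $\Sigma$ to an interval. By \eqref{meas}, this interval cannot contain two of these points, whether from the same window or from different ones. There are $h(h+1)/2$ disjoint windows, so
\[
\mathcal N\ge(rL-1)\,h(h+1)/2 .
\]

\underline{Step 6}: Nonlinear realization. In \eqref{ex}, choose smooth $\tilde A_m$ with $\tilde A_m(e^{i\Omega t})=A_m(t)$. If $d$ is odd, add a scalar equation $v_n'=-2v_n$. The linearization at the DTW is block diagonal.

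Writing $u_n=e^{i\Omega(t-n\tau)}(1+\rho_n)$ gives the clock block $\rho_n'=-2\re\rho_n+(\rho_{n+1}-\rho_n)/T$. Its multipliers are $\exp(e^{i\phi}-1)$ and $\exp(e^{i\phi}-1-2T)$, and the scalar block has multiplier $e^{-2T}$. None of these lies in the annulus $e^{-L}\le|\mu|\le\varepsilon$, which contains all windows. Step~5 is therefore unaffected.

Only $m\in\{0,1,r,-r\}$ occur, and each full coefficient matrix has norm at most $3$. Hence $T\le\Lambda\le96L$. Since $d\le2h+3$, we have $h(h+1)/2\ge d^2/25$. For large $L$ this yields $\mathcal N\ge(rL-1)d^2/25\ge rd^2\Lambda/2500$.

It remains to check stability. If $|\mu|\ge1$ and $|\nu|=|\mu|^k$, then $\|P(\nu)\|=\mathcal O(\varepsilon|\nu|^{2n})=\mathcal O(\varepsilon|\mu|^{2h/L})<|\mu|$. So the $z$-block has no multiplier with $|\mu|\ge1$. On a ring, the only other multiplier with $|\mu|\ge1$ is the simple multiplier $1$ of the clock at $\phi=0$.
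\end{proof}

\section{Scaling of the critical curve for long waves}

Time is not rescaled in this section. Let $G\in C^2$ with $G(0)=0$, and let $A_m^0$ be its partial derivatives at $0$. For a profile $y$ with delay $\tau$, write $\mathcal L\eta=-\eta'+\sum_mA_m\,\eta(\cdot-m\tau)$, so that $\mathcal Ly'=0$. We assume:
\begin{itemize}
\item[(H1)] There is a nonzero pulse profile $y_\infty\in H^1(\R)$ with delay $\tau_\infty>0$. For large $T$ there are uniformly bounded $T$-periodic profiles $y_T$ with delays $\tau(T)$, of class $C^1$ in $(t,T)$. They satisfy $\tau(T)\to\tau_\infty$ and $\|y_T-y_\infty\|_{L^2(-T/2,T/2)}\to0$.
\item[(H2)] For some $\alpha,\beta>0$, the matrix $sI-\sum_mA_m^0e^{-sm\tau_\infty}$ is invertible whenever $-\alpha\le\re s\le\beta$.
\item[(H3)] Zero is an algebraically simple eigenvalue of the pulse operator $\mathcal L_\infty$ on $L^2(\R;\C^d)$.
\end{itemize}
Put $\phi=-\gamma k$, $\lambda=\sigma+i\gamma/T$ and $\eta=e^{i\gamma t/T}\zeta$. The MSE for $y_T$ becomes
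\begin{equation}\label{bl}\tag{S8}
\mathcal L_T\eta=\sigma\eta,\qquad\eta(t+T)=\rho\,\eta(t),
\end{equation}
with $\rho=e^{i\gamma}$. We continue $\sigma$ to an exponentially wide annulus in $\rho$, where Cauchy's estimates apply.

\begin{theorem}\label{t3}
Under (H1)--(H3) there is $\delta>0$ such that, for all large $T$ and all real $\gamma$, problem \eqref{bl} has exactly one eigenvalue with $|\sigma|<\delta$. Uniformly in $\gamma$, it satisfies
\begin{enumerate}[(i)]
\item $\sigma=\mathcal O(e^{-\min(\alpha,\beta)T})$;
\item $\re\sigma=(\cos\gamma-1)\big[c'(T)/c(T)+\mathcal O(Te^{-2\alpha T}+e^{-\beta T})\big]$;
\item $\re\sigma=(1-\cos\gamma)\big[c'(T)/c(T)+\mathcal O(Te^{-2\beta T}+e^{-\alpha T})\big]$.
\end{enumerate}
\end{theorem}

\begin{proof}
\underline{Step 1}: Continuation in $\rho$. Put $\rho=e^{sT}$, $\eta=e^{st}\zeta$ and $V_{m,T}=A_m-A_m^0$. Then $\zeta$ is $T$-periodic and
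\[
(\partial_t+\sigma+s)\zeta-\sum_me^{-sm\tau}A_m^0\zeta(\cdot-m\tau)=\sum_me^{-sm\tau}V_{m,T}\,\zeta(\cdot-m\tau).
\]
Let $\sigma$ be small, $\tau$ near $\tau_\infty$, and $s$ in a thin connected complex neighborhood of $[-\alpha,\beta]$. By (H2), the Fourier symbol of the left side is invertible in a fixed strip about the real frequency axis, and its inverse decays like the inverse frequency. By Plancherel's theorem, the Green's function $g$ lies in an exponentially weighted $L^2$ space and is continuous there in $(\sigma,s,\tau)$.

On periodic functions, the left side is inverted by convolution with $g_T=\sum_jg(\cdot+jT)$. Let $1_T$ be the indicator of $[-T/2,T/2]$. Problem \eqref{bl} has a nonzero solution exactly when $\dett(I-K_T)=0$, where $K_T$ acts on $L^2(\R)$ with kernel
\[
1_T(t)1_T(t')\sum_me^{-sm\tau}V_{m,T}(t)\,g_T(t-m\tau-t').
\]
By (H1), $1_TV_{m,T}\to V_{m,\infty}$ in $L^2(\R)$. The functions $1_T\,g_T(t-m\tau-\cdot)$ are bounded in $L^2$, uniformly in $t$. For fixed $t$, they converge in $L^2$ to the corresponding translate of the Green's function at $\tau_\infty$. Dominated convergence gives $K_T\to K_\infty$ in the Hilbert--Schmidt norm. The same holds along convergent sequences of $(\sigma,s)$, so the convergence is locally uniform.

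For imaginary $s$, multiplication by $e^{st}$ conjugates $K_\infty(\sigma,s)$ to $K_\infty(\sigma,0)$. By analyticity, $\dett(I-K_\infty)$ does not depend on $s$. The Birman--Schwinger principle states that the order of a zero of such a determinant is the algebraic multiplicity of the eigenvalue $\sigma$ \cite{LS}. By (H3), the limit has a simple zero at $\sigma=0$ and no other zero in some disc $|\sigma|\le\delta$.

For large $T$, Rouch\'e's theorem now gives a unique eigenvalue $\sigma(\rho)$ in $|\sigma|<\delta$ for each $\rho$ with $e^{-\alpha T}\le|\rho|\le e^{\beta T}$, since we may take $|\im s|\le\pi/T$. It is algebraically simple and holomorphic in $\rho$. By uniqueness, it is real for real $\rho$, and $\sigma(1)=0$. Its Laurent series is therefore
\begin{equation}\label{lau}\tag{S9}
\sigma(\rho)=\sum_{j\ne0}\sigma_j(\rho^j-1),\qquad\sigma_j\in\R,\qquad|\sigma_j|\le\delta e^{-j\beta T},\quad|\sigma_{-j}|\le\delta e^{-j\alpha T}\quad(j\ge1).
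\end{equation}
This proves (i).

\underline{Step 2}: The slope at $\rho=1$. Write $y=y_T$ and $b=\tau'(T)/\tau(T)=-c'/c$. Differentiating the profile equation in $T$ gives $\mathcal L_T\partial_Ty=\tau'\sum_mmA_my'(\cdot-m\tau)$. Also, $\mathcal L_T(ty')=-y'-\tau\sum_mmA_my'(\cdot-m\tau)$. Hence $u=\partial_Ty+b\,ty'$ satisfies
\[
\mathcal L_Tu=-b\,y',\qquad u(t+T)-u(t)=-(1-Tb)\,y'(t).
\]
Choose the eigenfunction of \eqref{bl} holomorphic near $\rho=1$ and equal to $y'$ there. Its $\rho$-derivative $\dot\eta$ at $1$ satisfies $\mathcal L_T\dot\eta=\sigma'(1)y'$ and $\dot\eta(t+T)-\dot\eta(t)=y'(t)$. Thus $u+(1-Tb)\dot\eta$ is periodic, and $\mathcal L_T$ maps it to $[(1-Tb)\sigma'(1)-b]\,y'$. The bracket vanishes because zero is algebraically simple. Since $T\sigma'(1)\to0$,
\[
b=\frac{\sigma'(1)}{1+T\sigma'(1)}=\sigma'(1)+\mathcal O\big(T|\sigma'(1)|^2\big).
\]

\underline{Step 3}: Conclusion. By \eqref{lau}, $\sigma'(1)=-\sigma_{-1}+\mathcal O(e^{-2\alpha T}+e^{-\beta T})$. Step~2 then gives $\sigma_{-1}=c'/c+\mathcal O(Te^{-2\alpha T}+e^{-\beta T})$. Insert this in $\re\sigma=\sum_j\sigma_j(\cos j\gamma-1)$, and use $0\le1-\cos j\gamma\le j^2(1-\cos\gamma)$ for the other terms. This proves (ii). Singling out $\sigma_1$ instead of $\sigma_{-1}$ proves (iii).
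\end{proof}

Formula (ii) is the useful one when the tail behind the pulse decays more slowly than the tail ahead of it, and (iii) in the opposite case.

\section{Other networks}

Let the nodes be indexed by a countable group $\Gamma$, and let
\[
x_g'(t)=G\big(x_{gs_1}(t-t_1),\dots,x_{gs_J}(t-t_J)\big),\qquad s_j\in\Gamma,\quad0\le t_j\le t_*.
\]
A DTW of period one has the form $x_g(t)=y(t-\vartheta(g))$, with a homomorphism $\vartheta:\Gamma\to\R/\Z$. Let $A_j(t)$ be the partial derivatives of $G$ along the wave at the identity node. For a unitary representation $\varrho$ of $\Gamma$, define on periodic functions
\[
\mathcal M(\lambda,\varrho)\zeta=\zeta'+\lambda\zeta-\sum_je^{-\lambda t_j}\big(\varrho(s_j)\otimes A_j\big)\,\zeta\big(\cdot-t_j-\vartheta(s_j)\big).
\]
For finite-dimensional delay equations with symmetry, a related reduction by characteristic matrices is due to de Wolff \cite{dW}.

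\begin{proposition}
The number $e^\lambda$ is in the spectrum of the period map on $C([-t_*,0];\ell^2(\Gamma;\C^d))$ if and only if $\mathcal M(\lambda,\varrho):H^1\to L^2$ is not invertible for some irreducible representation $\varrho$ of the reduced group $C^*$-algebra $C_r^*(\Gamma)$.
\end{proposition}

\begin{proof}
The shift $v_g(t)=u_g(t+\vartheta(g))$ turns $\mathcal A_\lambda$ of Lemma~\ref{l2} into $\mathcal M(\lambda,\varrho_0)$, where $\varrho_0$ is the right regular representation. We have $\mathcal M(\lambda,\varrho_0)R_1=I+K$ with $K\in C_r^*(\Gamma)\otimes\mathcal K$, where $\mathcal K$ denotes the compact operators on $L^2(\R/\Z;\C^d)$.

An element $X$ of a unital $C^*$-algebra is invertible if and only if its image in every irreducible representation is. Indeed, if $X$ is not invertible, then some pure state vanishes on $X^*X$ or on $XX^*$, and $X$ is not invertible in the representation of that state. The irreducible representations of $C_r^*(\Gamma)\otimes\mathcal K$ with a unit adjoined are the representations $\varrho\otimes\mathrm{id}$ and one character. The former send $I+K$ to $\mathcal M(\lambda,\varrho)R_1$, and the latter sends it to $1$.
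\end{proof}

For finite $\Gamma$, the representation $\varrho$ runs over all irreducible representations. For a lattice $\Z^D$, it runs over the characters $m\mapsto e^{im\cdot\phi}$, and the wave vector is arbitrary. In both cases $\mathcal M(\lambda,\varrho)$ is Fredholm of index zero, so the criterion is again the existence of a nonzero periodic solution.

\end{document}
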